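\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{weyl}{Weyl's criterion}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\un}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Anderson localization]{A short proof of Anderson localization\\for the $1$-d white noise potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dumaz and Labb\'e, the Schr\"odinger operator on $\R$ with white noise potential has pure point spectrum filling the real line, and its eigenfunctions decay exactly at the Lyapunov rate. We give a short proof of the full statement. The Lyapunov exponent comes from one application of It\^o's formula to an explicit function, and the spectral argument takes place directly on the whole line. We use no finite volume approximation, transition density, product of random matrices or eigenfunction expansion.
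\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the operator
$$ \cH = -\partial_x^2 + \xi\;,\quad \mbox{ on }\R\;,$$
whose potential $\xi$ is a Gaussian white noise. Its rigorous definition is recalled in Sections \ref{Sec:ODE} and \ref{Sec:Operator}. For $\gl\in\R$ we \emph{define} the positive number
\begin{equation}\label{Eq:gamma}
	\gamma_\gl := \frac{\int_0^\infty v^{1/2}\, e^{-2\gl v - v^3/6}\, dv}{2\int_0^\infty v^{-1/2}\, e^{-2\gl v - v^3/6}\, dv}\;.
\end{equation}
That $\gamma_\gl$ is the Lyapunov exponent will be shown along the way. Our aim is a short proof of the main theorem of Dumaz and Labb\'e~\cite{DL}.

\begin{theorem}\label{Th:Main}
	With probability one, $\cH$ is self-adjoint, has pure point spectrum, and its spectrum is the whole of $\R$. Moreover every eigenvalue $\gl$ is simple, and its eigenfunction $\varphi_\gl$ obeys
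	$$ \lim_{|t|\to\infty} \frac1{|t|} \ln \big(|\varphi_\gl(t)|^2 + |\varphi_\gl'(t)|^2\big)^{1/2} = -\gamma_\gl\;.$$
\end{theorem}

For function-valued potentials on the line, localization goes back to Goldsheid, Molchanov and Pastur~\cite{GMP}; see~\cite{Damanik} for an introduction. Derivatives of L\'evy processes were treated by Minami~\cite{Minami} with Kotani's method~\cite{Kotani}. (We quote \cite{Minami} from memory, and make a detailed comparison only with~\cite{DL}.) An analogue of Theorem \ref{Th:Main} for a Dirac operator with white noise coefficients appeared recently in~\cite{DL_Dirac}.

There are two proofs in~\cite{DL}. The first, in the spirit of Carmona~\cite{Carmona}, builds a matrix spectral measure as a limit from finite volume. It then takes from~\cite{DL_Crossover} a formula for the law of the eigenfunctions, the convergence of the transition densities of the Pr\"ufer phase, and exponential moments of time-reversed diffusions. The second follows Kotani and Simon~\cite{KotaniSimon}. It needs the theorems of Furstenberg and Oseledec, a bound on the density of the phase, and an expansion in generalized eigenfunctions, which is derived from the solution theory of the parabolic Anderson model. In both cases the spectrum is identified through the density of states and the parabolic Anderson model.

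\subsection*{Outline of the proof}

There are four steps.
\begin{enumerate}[label=(\arabic*)]
	\item We write down a function $\Phi$, at bounded distance from the logarithm of the norm, such that $\Phi(y,y')-\gamma_\gl t$ is a martingale when $-y''+\xi y=\gl y$. This gives at once the existence, the value and the positivity of the growth rate. Reduction of order then produces a solution with the opposite rate. Hence only a Lebesgue-null set $\cN$ of energies is exceptional.
	\item If $\gl\notin\cN$ is not an eigenvalue, variation of constants solves $(\cH-\gl)h=f$ in $L^2$ for every compactly supported $f$. A covering argument shows that such energies carry no spectral mass. This replaces the generalized eigenfunctions.
	\item Adding a constant to $\xi$ on $[-n,n]$ changes neither $\cN$ nor the events of probability zero. Averaging over this constant shows that $\cN$ carries no spectral mass either. As $n$ is arbitrary, we need no cyclic vector and no matrix spectral measure.
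	\item Explicit approximate eigenfunctions show that the spectrum is $\R$.
\end{enumerate}
No result of \cite{DL} or \cite{DL_Crossover} is used. We take for granted the spectral theorem, basic stochastic calculus including the Cameron--Martin theorem, and Weyl's criterion for self-adjointness, which is stated in Section \ref{Sec:Operator}.

\subsection*{Origin of the ideas}

Removing a null set of energies by averaging is the idea of Kotani~\cite{Kotani}, Simon and Wolff~\cite{SimonWolff}, and Delyon, L\'evy and Souillard~\cite{DLS}. Steps (2) and (3) follow the Simon--Wolff argument in its form for perturbations of infinite rank, due to Howland~\cite{Howland} and to Combes and Hislop~\cite{CombesHislop}. In particular Lemmas \ref{Lemma:Range} and \ref{Lemma:Average} are known. The former has its source in Aronszajn~\cite{Aronszajn}, and the latter in~\cite{KotaniSimon,CombesHislop}. We include their proofs.

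Exact computations with the Riccati variable $y'/y$ go back to Frisch and Lloyd~\cite{FrischLloyd} and Halperin~\cite{Halperin}, and solving a Poisson equation to obtain a martingale is a standard device. The first assertion of Proposition \ref{Prop:Decay} is a variant of the Oseledec--Ruelle theorem~\cite{Ruelle}. Step (4) is the usual search for long intervals where the potential is almost constant. It is used in~\cite{DL} for the smoothed noise, and a related argument is used in~\cite{HsuLabbe} in dimensions $2$ and $3$.

What this note adds is the direct treatment of step (1), and the observation that the remaining steps, in the form above, are unaffected by the roughness of white noise.

\subsection*{Organization of the article}

Section \ref{Sec:ODE} contains step (1). Section \ref{Sec:Operator} defines the operator and settles measurability. Section \ref{Sec:Loc} contains steps (2) to (4) and the proof of Theorem \ref{Th:Main}.

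\section{ODE and Lyapunov exponent}\label{Sec:ODE}

Let $\Omega$ be the set of continuous functions $B:\R\to\R$ with $B(0)=0$ and $B(t)=O(|t|)$ at infinity. We equip it with the topology of locally uniform convergence and with the law $\P$ of two-sided Brownian motion, and we take $\xi=B'$. As in~\cite{DL}, the expression $-f''+\xi f$ stands for
$$ \tau f = \tau_B f := -(f'-Bf)' - Bf'\;,$$
where $f$ and $f'-Bf$ are required to be locally absolutely continuous. This makes sense for every continuous $B$. If $b$ is Lipschitz, then $\tau_{B+b}$ acts on the same functions as $\tau_B$, and
\begin{equation}\label{Eq:Shift}
	\tau_{B+b} f = \tau_B f + b' f\;.
\end{equation}

For $z\in\C$ and $f\in L^2(\R)$, the equation $(\tau-z)y=f$ is a first order linear system for the pair $(y,y'-By)$, with the continuous traceless matrix $\left(\begin{smallmatrix} B&1\\-B^2-z&-B\end{smallmatrix}\right)$. So the values of $y$ and $y'$ at one point determine a unique solution. The functions $y$ and $y'$ depend continuously, for locally uniform convergence, on these values and on $(B,z,f)$. Two solutions of
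\begin{equation}\label{Eq:ODE}
	\tau y = \gl y\;,\quad \gl\in\R\;,
\end{equation}
have a constant Wronskian $W(y_1,y_2):=y_1y_2'-y_1'y_2$, which is zero exactly when they are linearly dependent.

We say that a non-zero solution $y$ has \emph{exponent} $a$ at $\pm\infty$ if
$$ \frac1{|t|}\ln\big(|y(t)|^2+|y'(t)|^2\big)^{1/2} \to a\;,\quad t\to\pm\infty\;.$$
We call $\gl$ \emph{regular} for $B$ if some real solution of \eqref{Eq:ODE} has exponent $\gamma_\gl$ at $+\infty$, and some real solution has exponent $\gamma_\gl$ at $-\infty$. This section proves the following two statements, of which the second is deterministic.

\begin{proposition}\label{Prop:Growth}
	Any given $\gl\in\R$ is almost surely regular.
\end{proposition}

\begin{proposition}\label{Prop:Decay}
	Let $\gl$ be regular for $B\in\Omega$. Then \eqref{Eq:ODE} has real solutions $u_\pm$ with exponent $-\gamma_\gl$ at $\pm\infty$. Every solution that is square integrable near $\pm\infty$ is a multiple of $u_\pm$.
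\end{proposition}

Replacing $B(t)$ by $-B(-t)$ and $y(t)$ by $y(-t)$ preserves both $\P$ and \eqref{Eq:ODE}, so it is enough to work at $+\infty$. We fix $\gl$ and write $\gamma=\gamma_\gl$.

\subsection{Growing solutions}

Let $y$ be the solution with $(y(0),y'(0))=(1,0)$. Since $B(t)y(t)-\int_0^t By'\,ds=\int_0^t y\,dB$, equation \eqref{Eq:ODE} says that the pair $(y,p)=(y,y')$ satisfies, for $t\ge0$,
$$ dy = p\,dt\;,\qquad dp = -\gl y\,dt + y\,dB\;.$$
The generator of this diffusion is $\cL = p\,\partial_y - \gl y\,\partial_p + \frac12 y^2\partial_p^2$.

\begin{lemma}\label{Lemma:Phi}
	There is a smooth function $\Phi:\R^2\setminus\{0\}\to\R$ such that $\cL\Phi=\gamma$ and $\Phi(cy,cp)=\Phi(y,p)+\ln c$ for all $c>0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Prop:Growth}]
	The functions $\Phi-\ln(y^2+p^2)^{1/2}$ and $y\,\partial_p\Phi$ are continuous and invariant under dilations, hence bounded. The diffusion never visits the origin, by uniqueness for \eqref{Eq:ODE}. It\^o's formula therefore gives
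	$$ \ln\big(y(t)^2+y'(t)^2\big)^{1/2} = \gamma t + M(t) + O(1)\;,\qquad M(t):=\int_0^t y\,\partial_p\Phi(y,y')\,dB\;.$$
	The martingale $M$ is a Brownian motion evaluated at time $\langle M\rangle_t\le Ct$. Thus $M(t)/t\to0$ almost surely, and $y$ has exponent $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemma:Phi}]
	We solve the equation off the axis $\{y=0\}$. Formula \eqref{Eq:gamma} will be precisely the condition for the solution to extend across this axis.

	\textit{Step 1: Off the axis.} Set $\Phi(y,p):=\ln|y|+\int_0^{p/y} g(x)\,dx$, which has the required scaling. With $x=p/y$ we have
	$$ \cL\Phi = \tfrac12 g'(x) - (\gl+x^2)g(x) + x\;.$$
	Put $V(x):=2\gl x+\frac23x^3$. Then $\cL\Phi=\gamma$ holds for the smooth function
	\begin{equation}\label{Eq:g}\begin{split}
		g(x) &:= 2\int_x^\infty (u-\gamma)\,e^{V(x)-V(u)}\,du\\
		&\phantom{:}= 2\int_0^\infty (x+v-\gamma)\, e^{-2\gl v-v^3/6}\, e^{-2v(x+v/2)^2}\,dv\;.
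	\end{split}\end{equation}

	\textit{Step 2: Near the axis.} In terms of $\eta=y/p\neq0$ we have $\Phi=\ln|p|+F(\eta)$, where
	$$ F(\eta) := \ln|\eta|+\int_0^{1/\eta}g(x)\,dx\;,\qquad F'(\eta)=\frac{1-k(\eta)}{\eta}\;,\qquad k(\eta):=\frac{g(1/\eta)}{\eta}\;.$$
	We must show that $F$ extends smoothly to $\eta=0$. The substitution $v=\eta^2w$ in \eqref{Eq:g} gives
	$$ k(\eta) = 2\int_0^\infty (1+\eta^3w-\gamma\eta)\exp\Big(-2w\big(\gl\eta^2+1+\eta^3w+\tfrac13\eta^6w^2\big)\Big)\,dw\;.$$
	Since $1+a+a^2/3\ge1/4$ for all real $a$, the exponential is at most $e^{-w/4}$ when $|\gl|\eta^2\le1/8$. We may thus differentiate under the integral any number of times, so $k$ is smooth near $0$, with $k(0)=1$. Hence $F'$ extends smoothly to $\eta=0$, and it only remains to see that $F$ has no jump there.

	\textit{Step 3: The jump.} The jump is the limit as $R\to\infty$ of $F(1/R)-F(-1/R)$. By \eqref{Eq:g} and the substitution $u=x+v/2$, this difference equals
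	$$ \int_{-R}^R g(x)\,dx = 2\int_0^\infty e^{-2\gl v-v^3/6}\int_{v/2-R}^{v/2+R}\Big(u+\frac v2-\gamma\Big)e^{-2vu^2}\,du\,dv\;.$$
	By oddness, the term $u$ contributes $\int_{R-v/2}^{R+v/2}ue^{-2vu^2}du$ to the inner integral. This is at most $\sqrt v$ in absolute value, and tends to $0$. The integral of $e^{-2vu^2}$ increases to $\sqrt{\pi/(2v)}$. By dominated convergence the jump is
	$$ \sqrt{2\pi}\int_0^\infty\Big(\frac v2-\gamma\Big)v^{-1/2}e^{-2\gl v-v^3/6}\,dv\;,$$
	which vanishes by \eqref{Eq:gamma}. So $\Phi$ extends smoothly to $\R^2\setminus\{0\}$, and both identities of the statement extend by continuity.
\end{proof}

\subsection{Decaying solutions}

The usual reduction of order divides by $y$, which has zeros. We divide instead by a complex combination of $y$ and $y'$.

\begin{proof}[Proof of Proposition \ref{Prop:Decay}]
	Put $\beta:=B-i$, and $Z_y:=y'-\beta y$ for any real solution $y$. The quantities $|Z_y|$ and $(y^2+y'^2)^{1/2}$ are within a factor $1+|B|=O(t)$ of each other, so exponents can be computed from $|Z_y|$. Equation \eqref{Eq:ODE} gives
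	$$ Z_y' = -\beta Z_y-(\gl+\beta^2)\,y\;.$$
	Now let $y$ have exponent $\gamma$, and let $w$ be a real solution with $W(w,y)=1$. Then $wZ_y-yZ_w=1$ and $\Im(Z_w\overline{Z_y})=1$, so the ratio $q:=Z_w/Z_y$ satisfies
	$$ q' = -\frac{\gl+\beta^2}{Z_y^2}\;,\qquad \Im q=\frac1{|Z_y|^2}\;.$$
	As $|Z_y(t)|=e^{\gamma t+o(t)}$ and $\gamma>0$, the function $q$ has a real limit $m$ at $+\infty$, and
	$$ e^{-2\gamma t+o(t)} = \Im q(t) \le |q(t)-m| \le \int_t^\infty|q'(s)|\,ds \le e^{-2\gamma t+o(t)}\;.$$
	The real solution $u:=w-my$ has $Z_u=(q-m)Z_y$, so its exponent is $-\gamma$.

	Let $\varphi$ be a solution that is square integrable near $+\infty$. Then $u\varphi$ and $u'\varphi$ are integrable there. From $(u\varphi)'=W(u,\varphi)+2u'\varphi$ we get $u(t)\varphi(t)=W(u,\varphi)\,t+O(1)$. This is integrable only if $W(u,\varphi)=0$.
\end{proof}

\section{Definition of the operator}\label{Sec:Operator}

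As in~\cite{DL}, the operator $\cH=\cH_B$ is $\tau_B$ on the maximal domain
$$ \cD := \big\{f\in L^2(\R):\ f\mbox{ and }f'-Bf\mbox{ are locally absolutely continuous, }\tau f\in L^2(\R)\big\}\;.$$
We use the following classical fact, valid for every continuous real $B$. See~\cite[Sec.~5]{Weidmann}, or~\cite[Sec.~3--5]{EGNT} with $p=r=1$, $s=-B$ and $q=-B^2$.

\begin{weyl}
	Suppose that for some $\gl\in\R$, equation \eqref{Eq:ODE} has a solution that is not square integrable near $+\infty$, and a solution that is not square integrable near $-\infty$. Then $\cH$ is self-adjoint on $\cD$.
\end{weyl}

Let $\cN(B)$ be the set of energies that are not regular for $B$, and let
$$ \Omega_0 := \{B\in\Omega:\ \cN(B)\mbox{ has zero Lebesgue measure}\}\;.$$

\begin{lemma}\label{Lemma:Omega}
	The set $\{(B,\gl):\gl\in\cN(B)\}$ is Borel, $\P(\Omega_0)=1$, and $\cH_B$ is self-adjoint for every $B\in\Omega_0$.
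\end{lemma}
\begin{proof}
	At a regular energy, every real solution not proportional to $u_\pm$ has exponent $\gamma_\gl$ at $\pm\infty$. Regularity can therefore be tested on the two solutions started from $(1,0)$ and $(0,1)$. These depend continuously on $(B,\gl)$, which gives the first assertion. The second follows from Proposition \ref{Prop:Growth} and Fubini's theorem. For the third, apply Proposition \ref{Prop:Decay} and Weyl's criterion at any regular energy.
\end{proof}

For $B\in\Omega_0$, let $E_B$ be the projection-valued measure of $\cH_B$, and let $\mu_f^B:=\langle f,E_B(\cdot)f\rangle$. Inner products are linear in the second variable. We write $L^2_c$ for the compactly supported elements of $L^2(\R)$. The next lemma serves only to justify a later use of Fubini's theorem.

\begin{lemma}\label{Lemma:Meas}
	For $f\in L^2_c$, the map $B\mapsto\mu_f^B(\cN(B))$ is measurable on $\Omega_0$.
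\end{lemma}
\begin{proof}
	Let $B_k\to B$ in $\Omega_0$ and $z\in\C\setminus\R$. The functions $h_k:=(\cH_{B_k}-z)^{-1}f$ are bounded in $L^2$. Their initial values $c_k:=(h_k(0),h_k'(0))$ are bounded too: otherwise a subsequence of $h_k/|c_k|$ would tend to $0$ in $L^2$, and locally uniformly to a non-zero solution of $\tau_By=zy$. Along any subsequence where $c_k$ converges, $h_k$ converges locally uniformly to a solution of $(\tau_B-z)h=f$. By Fatou's lemma $h\in L^2$, so $h=(\cH_B-z)^{-1}f$.

	Thus $\langle f,h_k\rangle\to\langle f,h\rangle$, that is, the Stieltjes transform of $\mu_f^{B_k}$ converges to that of $\mu_f^B$. All these measures have mass $\|f\|^2$, so $B\mapsto\mu_f^B$ is weakly continuous, and hence a measurable kernel. We conclude by the first assertion of Lemma \ref{Lemma:Omega}.
\end{proof}

\section{Anderson localization}\label{Sec:Loc}

For $B\in\Omega_0$, let $\Lambda(B)$ be the set of eigenvalues of $\cH_B$, which is at most countable. The theorem follows from three propositions.

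\begin{proposition}\label{Prop:Regular}
	For every $B\in\Omega_0$, the measure $E_B$ is carried by $\Lambda(B)\cup\cN(B)$.
\end{proposition}

\begin{proposition}\label{Prop:Exceptional}
	Almost surely, $E_B(\cN(B))=0$.
\end{proposition}

\begin{proposition}\label{Prop:Spectrum}
	Any given $\gl\in\R$ lies almost surely in the spectrum of $\cH$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
	Self-adjointness is in Lemma \ref{Lemma:Omega}. By Propositions \ref{Prop:Regular} and \ref{Prop:Exceptional}, almost surely $E_B$ is carried by $\Lambda(B)$, so the spectrum is pure point. On the same event, no eigenvalue $\gl$ lies in $\cN(B)$, because $E_B(\{\gl\})\ne0$. By Proposition \ref{Prop:Decay}, any eigenfunction for $\gl$ is then a multiple of $u_+$ and of $u_-$. So $\gl$ is simple, and $\varphi_\gl$ has exponent $-\gamma_\gl$ at both infinities. Finally, the spectrum is closed, and by Proposition \ref{Prop:Spectrum} it almost surely contains every rational number.
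\end{proof}

\subsection{Regular energies}

\begin{lemma}\label{Lemma:Range}
	Let $A$ be a self-adjoint operator, and let $\mu_f$ be the spectral measure of a vector $f$. The set of $\gl\in\R$ such that $f$ lies in the range of $A-\gl$ is $\mu_f$-negligible.
\end{lemma}
\begin{proof}
	If $f=(A-\gl)h$, then $\mu_f(dx)=(x-\gl)^2\mu_h(dx)$. Hence $\mu_f(I)\le|I|^2\|h\|^2$ for every interval $I$ containing $\gl$. For an integer $k\ge1$, let $S_k$ be the set of $\gl\in[-k,k]$ for which such an $h$ exists with $\|h\|^2\le k$. Cut $[-k,k]$ into $2kn$ intervals of length $1/n$. Those that meet $S_k$ have total mass at most $2kn\cdot k/n^2$, which tends to $0$ as $n\to\infty$. So every $S_k$ is negligible, and so is their union.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Regular}]
	Let $f\in L^2_c$ and $\gl\notin\Lambda(B)\cup\cN(B)$. The solutions $u_\pm$ of Proposition \ref{Prop:Decay} are linearly independent, as otherwise they would be eigenfunctions. Normalize them so that $W(u_+,u_-)=1$, and set
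	$$ h(t) := u_+(t)\int_{-\infty}^t u_-(s)f(s)\,ds + u_-(t)\int_t^{\infty}u_+(s)f(s)\,ds\;.$$
	Differentiating gives $(\tau-\gl)h=f$. Near $\pm\infty$ the function $h$ is a multiple of $u_\pm$. Hence $h\in\cD$, and $f$ lies in the range of $\cH-\gl$. By Lemma \ref{Lemma:Range}, $\mu_f^B$ is carried by $\Lambda(B)\cup\cN(B)$. Since $L^2_c$ is dense, the same holds for $E_B$.
\end{proof}

\subsection{Exceptional energies}

\begin{lemma}\label{Lemma:Average}
	Let $A$ be a self-adjoint operator, $P$ an orthogonal projection, and $f$ a vector with $Pf=f$. Let $\mu^s$ be the spectral measure of $f$ for $A+sP$. Then the measure $\nu:=\int_\R\mu^s\frac{ds}{\pi(1+s^2)}$ is absolutely continuous.
\end{lemma}
\begin{proof}
	Fix $z=\gl+i\eps$ with $\eps>0$. For $\Im s\le0$ and $h$ in the domain of $A$,
	\begin{equation}\label{Eq:Im}
		|\Im\langle h,(A+sP-z)h\rangle| = \eps\|h\|^2+|\Im s|\,\|Ph\|^2\;,
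	\end{equation}
	and the same holds for the adjoint. So $A+sP-z$ has an inverse of norm at most $1/\eps$. The function $G(s):=\langle f,(A+sP-z)^{-1}f\rangle$ is then bounded and holomorphic on the closed lower half-plane, and the residue theorem gives
	$$ \int_\R\frac{\nu(dx)}{x-z} = \int_\R\frac{G(s)\,ds}{\pi(1+s^2)} = G(-i)\;.$$
	Take $s=-i$ and $h=(A-iP-z)^{-1}f$ in \eqref{Eq:Im}. Since $Pf=f$, we get
	$$ \|Ph\|^2\le|\langle f,h\rangle|\le\|f\|\,\|Ph\|\;,$$
	and thus $|G(-i)|=|\langle f,h\rangle|\le\|f\|^2$. Therefore
	$$ \frac{\nu([\gl-\eps,\gl+\eps])}{2\eps}\le\int_\R\frac{\eps\,\nu(dx)}{(x-\gl)^2+\eps^2}=\Im G(-i)\le\|f\|^2$$
	for all $\gl$ and $\eps$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Exceptional}]
	Fix $f\in L^2_c$, supported in $[-n,n]$, and set $X(B):=\mu_f^B(\cN(B))$. Let $P$ be the multiplication by $\un_{[-n,n]}$, and let $b(t):=\int_0^t\un_{[-n,n]}$.

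	Take $B\in\Omega_0$ and $s\in\R$. By \eqref{Eq:Shift} we have $\cH_{B+sb}=\cH_B+sP$. The equations \eqref{Eq:ODE} for $B$ and $B+sb$ coincide outside $[-n,n]$, so $\cN(B+sb)=\cN(B)$, and in particular $B+sb\in\Omega_0$. Since $\cN(B)$ is Lebesgue-null, Lemma \ref{Lemma:Average} yields
	$$ X(B+sb)=\mu_f^{B+sb}(\cN(B))=0\quad\mbox{ for almost every }s\;.$$
	By Lemma \ref{Lemma:Meas} and Fubini's theorem, there is a deterministic $s$ such that $X(B+sb)=0$ almost surely. As $b'\in L^2(\R)$, the Cameron--Martin theorem says that the laws of $B+sb$ and $B$ have the same null sets. Hence $X(B)=0$ almost surely, that is, $E_B(\cN(B))f=0$. It remains to let $f$ run through a countable subset of $L^2_c$ that is dense in $L^2(\R)$.
\end{proof}

\subsection{The support of the spectrum}

\begin{proof}[Proof of Proposition \ref{Prop:Spectrum}]
	Fix $n\ge1$. For $a\in n\Z$, put $\beta_a(t):=B(t)-B(a)-\gl(t-a)$. The events $\{\sup_{[a,a+n]}|\beta_a|\le1/n\}$ are independent. They have the same probability, which is positive because Wiener measure has full support. So almost surely one of them occurs, and we fix the corresponding $a$.

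	Let $\chi\not\equiv0$ be a fixed smooth function with compact support in $(0,1)$, and set
	$$ f:=\chi_n\psi\;,\qquad \chi_n(t):=\chi\Big(\frac{t-a}{n}\Big)\;,\qquad \psi(t):=\exp\int_a^t\beta_a(s)\,ds\;.$$
	Then $f'-\beta_af=\chi_n'\psi$. By \eqref{Eq:Shift} we have $\tau_B-\gl=\tau_{\beta_a}$, so $f\in\cD$ and
	$$ (\cH-\gl)f = -\big(\chi_n''+2\beta_a\chi_n'+\beta_a^2\chi_n\big)\psi\;.$$
	On $[a,a+n]$ we have $|\beta_a|\le1/n$ and $e^{-1}\le\psi\le e$. It follows that $\|(\cH-\gl)f\|\le Cn^{-2}\|f\|$, where $C$ depends only on $\chi$. Almost surely, the distance from $\gl$ to the spectrum is therefore at most $Cn^{-2}$ for every $n$.
\end{proof}

\end{document}
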